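\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calMbar}{\overline{\mathcal{M}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\LSch}{\mathbf{LSch}^{\infty}}
\newcommand{\RPCC}{\mathbf{RPCC}^{\infty}}
\DeclareMathOperator{\Spec}{Spec}
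\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}

\title{Clutching and gluing from the equations of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huszar, Marcus, and Ulirsch showed that the clutching and gluing maps between moduli stacks of stable curves respect the boundary logarithmic structures once an absorbing element is adjoined, and that they then commute with tropicalization. We give a short and self-contained proof. A divisorial logarithmic structure with an absorbing element adjoined is still a subsheaf of the structure sheaf. Being sub-logarithmic is therefore a property of the classical map, and one can read it off from the local equation of a node. The argument also shows that the sub-logarithmic lift is unique.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The moduli stacks $\calMbar_{g,n}$ of stable marked curves \cite{DM,Knudsen} are tied together by two operations of Knudsen that turn a pair of marked points $\star$ and $\bullet$ into a node:
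\begin{itemize}
\item \emph{clutching}, $\calMbar_{g_1,n_1+1}\times\calMbar_{g_2,n_2+1}\to\calMbar_{g_1+g_2,n_1+n_2}$, when the points lie on different curves;
\item \emph{gluing}, $\calMbar_{g-1,n+2}\to\calMbar_{g,n}$, when they lie on the same curve.
\end{itemize}
We treat both at once and write $\kappa\colon\calN\to\calMbar_{g,n}$ for either map.

The parameter that smooths the new node pulls back to zero on $\calN$, so $\kappa$ does not respect the logarithmic structures of the boundary divisors. Huszar, Marcus, and Ulirsch \cite{HMU} overcome this by adjoining an absorbing element $\infty$, and call the resulting morphisms \emph{sub-logarithmic}. Their treatment goes through a duality between pointed toric monoids and extended cones, Rees quotient subschemes, a factorization theorem, fiber products, and a pointed version of F.~Kato's minimality criterion.

This note gives a proof that needs none of these. From the theory of stable curves it uses only the classical construction of $\kappa$ and the local equations $xy=t$ of the universal curve.

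In Section~\ref{sec:pointed} we show that a morphism of normal crossings pairs has at most one sub-logarithmic lift, and say when it has one. In Section~\ref{sec:log} we apply this to $\kappa$, and then use the universal glued curve to glue logarithmic curves over any base. In Section~\ref{sec:trop} we compare dual graphs. To state the result, let $\calMbar_{g,n}^{log}$ and $\calMbar_{g,n}^{trop}$ be the stacks of stable pointed logarithmic curves and of stable extended tropical curves. Define $\calN^{log}$ and $\calN^{trop}$ likewise, as products in the case of clutching.

\begin{theorem}[{cf.\ \cite[Theorems 1.1, 4.5, and 5.11]{HMU}}]\label{thm:main}
Let $\kappa\colon\calN\to\calMbar_{g,n}$ be a clutching or gluing map.
\begin{enumerate}[(i)]
\item The map $\kappa$ is sub-logarithmic, in a unique way, for the pointed logarithmic structures of the boundary divisors.
\item There is a morphism $\kappa^{log}\colon\calN^{log}\to\calMbar_{g,n}^{log}$ that acts as $\kappa$ on underlying curves, keeps the logarithmic structure away from the new node, and gives this node the smoothing parameter $\infty$.
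\item Joining the legs $\star$ and $\bullet$ into an edge of length $\infty$ defines a morphism $\kappa^{trop}$ of stacks, both over extended cone complexes and over pointed logarithmic schemes. Over the latter, the diagram
\[
\begin{CD}
\calN @>\rho>> \calN^{log} @>\trop>> \calN^{trop}\\
@V\kappa VV @V\kappa^{log}VV @VV\kappa^{trop}V\\
\calMbar_{g,n} @>\rho>> \calMbar_{g,n}^{log} @>\trop>> \calMbar_{g,n}^{trop}
\end{CD}
\]
commutes up to canonical isomorphism, where $\rho$ classifies the universal curve.
\end{enumerate}
\end{theorem}

The first two columns are identified in \cite{HMU}. We prove the theorem for each of them, so that no representability statement is needed (see Remarks~\ref{rem:rho} and~\ref{rem:artin}). By the uniqueness in (i), the classical associativity and symmetry relations among these maps also hold for their sub-logarithmic lifts.

There are other ways to glue logarithmic curves. Cavalieri, Chan, Ulirsch, and Wise \cite{CCUW} treat the length of the new edge as extra data. Holmes and Spelier \cite{HS} enlarge the logarithmic structure of the moduli stack so that legs have lengths; see \cite{Vaintrob,DPP} for related operads and \cite{HHS} for applications. In these approaches the new edge has finite length, and the resulting statements differ from Theorem~\ref{thm:main}.

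\subsection{Divisorial pointed logarithmic structures}
The idea is visible on affine space. The pointed logarithmic structure of $\A^r$ with its toric boundary is the sheaf of functions that are locally either a unit times a monomial or zero. Hence a map $\A^1\to\A^2$ is sub-logarithmic exactly when it has the form $t\mapsto(ct^a,dt^b)$ with $c,d\in k$, and it is logarithmic in the usual sense when $cd\neq0$. There is nothing to construct and nothing to glue. The branches of the boundary of $\calMbar_{g,n}$ correspond to nodes, and in the associated coordinates $\kappa$ is the map $(t_1,\ldots,t_r)\mapsto(t_1,\ldots,t_r,0)$.

\subsection{Acknowledgements}
The theorem, the definitions below, and the local form of the new node are due to Huszar, Marcus, and Ulirsch. The tropical maps go back to Abramovich, Caporaso, and Payne \cite[Section~8]{ACP}. They prove the analogue of (iii) for Berkovich spaces, and their observation that $\kappa$ is sub-toroidal is the closest precursor of our proof of (i). Pointed monoids are used for inclusions of toric strata in \cite{Payne}. Lemma~\ref{lem:divisorial} is the pointed form of a standard fact about divisorial logarithmic structures. Building the logarithmic structure of a curve one node at a time is an idea of F.~Kato \cite{FKato}.

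\section{Pointed logarithmic structures}\label{sec:pointed}

All schemes and Deligne--Mumford stacks are locally of finite type over an algebraically closed field $k$. We work in the \'etale topology, so points are geometric points and local rings are strictly henselian.

\subsection{Pointification and presentations}
A commutative monoid $(P,+,0)$ is \emph{pointed} if it has an element $\infty\neq0$ with $p+\infty=\infty$ for all $p$. Homomorphisms of pointed monoids preserve $\infty$. A \emph{pointed logarithmic structure} on $X$ is a homomorphism $\varepsilon\colon M\to(\calO_X,\cdot)$ of sheaves of pointed monoids, so that $\varepsilon(\infty)=0$, which identifies $\varepsilon^{-1}\calO_X^\ast$ with $\calO_X^\ast$. We put $\Mbar=M/\calO_X^\ast$. A \emph{sub-logarithmic morphism} is a morphism $f\colon X\to Y$ with a pointed homomorphism $f^\flat\colon f^{-1}M_Y\to M_X$ lying over $f^\sharp\colon f^{-1}\calO_Y\to\calO_X$.

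The \emph{pointification} of an ordinary logarithmic structure $M$ is the sheaf $M\sqcup\{\infty\}$. Our base category $\LSch$ consists of the pointifications of fine and saturated logarithmic schemes, with all sub-logarithmic morphisms between them.

Every sheaf of pointed monoids over $\calO_X$ has a universal map to a pointed logarithmic structure: form the associated logarithmic structure \cite[(1.3)]{KKato} and collapse the ideal $\infty+\calO_X^\ast$ to one element. So pointed logarithmic structures have pullbacks $f^\ast M$, coproducts $M\oplus M'$, and amalgamated sums, and they may be given by generators and relations. By the universal property, pullback preserves sums and presentations.

\begin{lemma}\label{lem:node}
Let $M$ be a pointed logarithmic structure, let $\delta$ be a section of $M$, and let $x,y$ be functions with $xy=\varepsilon(\delta)$. Put $N=M\langle\alpha,\beta\rangle/(\alpha+\beta=\delta)$, where $\varepsilon(\alpha)=x$ and $\varepsilon(\beta)=y$.
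\begin{enumerate}[(i)]
\item Where $x$ or $y$ is invertible, $N=M$.
\item At a point where $x=y=0$, every germ of $N$ other than $\infty$ is uniquely of the form $m$, $m+i\alpha$, or $m+i\beta$, with $m\neq\infty$ in $M$ and $i\geq1$.
\item At such a point, $\overline\alpha$ and $\overline\beta$ are precisely the irreducible elements of $\overline N$ outside $\Mbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is invertible, then $\alpha$ is a unit and $\beta=\delta-\alpha$. By symmetry this gives (i).

The monoid $\N^2$ is the disjoint union of the translates of its diagonal by $(0,0)$, $(i,0)$, and $(0,i)$. So the pointed monoid with the given presentation has the normal form in (ii). If $x=y=0$, its only elements over $\calO^\ast$ are the units of $M$, and passing to the associated logarithmic structure does not change it.

In (iii), the element $\overline m+i\overline\alpha$ is reducible unless $\overline m=0$ and $i=1$, and likewise for $\beta$. Conversely, since $\delta$ is not a unit, a sum of two non-units is either $\infty$ or has a normal form in which $m$ is not a unit or $i\geq2$.
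\end{proof}

\subsection{Normal crossings pairs}
Let $Z$ be a smooth Deligne--Mumford stack with a normal crossings divisor $\partial Z$. We write $M_Z$ for the pointification of the sheaf of functions that are invertible outside $\partial Z$.

\begin{lemma}\label{lem:divisorial}
Let $Z$ and $Z'$ be two such stacks.
\begin{enumerate}[(i)]
\item The map $\varepsilon\colon M_Z\to\calO_Z$ is injective; write $[t]$ for the section over a function $t$ in its image, so that $[0]=\infty$. If $t_1,\ldots,t_r$ are equations for the branches of $\partial Z$ at $z$, then near $z$ the pointed logarithmic structure $M_Z$ is freely generated by $[t_1],\ldots,[t_r]$.
\item A morphism $f\colon Z\to Z'$ has a sub-logarithmic lift if and only if, for every point $z$ and every equation $t$ of a branch of $\partial Z'$ at $f(z)$, the germ $f^\sharp t\in\calO_{Z,z}$ is either zero or invertible outside $\partial Z$. The lift is unique and satisfies $f^\flat[t]=[f^\sharp t]$.
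\end{enumerate}
\end{lemma}

\begin{proof}
The regular local ring $\calO_{Z,z}$ is factorial. So the germs that are invertible outside $\partial Z$ are the products $ut_1^{a_1}\cdots t_r^{a_r}$, with a unique unit $u$ and unique exponents $a_i\geq0$. None of them is zero. The same description holds at nearby points, where some of the $t_i$ become units. This proves (i).

By injectivity, $f^\flat$ can only be the restriction of $f^\sharp$. This restriction exists exactly when $f^\sharp$ takes the generators of each stalk of $f^{-1}M_{Z'}$ into $M_Z\subseteq\calO_Z$, which is the condition in (ii).
\end{proof}

By (i), the structure $M_{Z\times Z'}$ is the coproduct of the pullbacks of $M_Z$ and $M_{Z'}$. So $Z\times Z'$, with its natural boundary, is also the product of $Z$ and $Z'$ as pointed logarithmic stacks.

\section{Clutching and gluing in logarithmic geometry}\label{sec:log}

\subsection{The classical maps}
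Let $e$ be a node in the fiber over $s$ of a family of nodal curves $X\to S$. \emph{Coordinates} at $e$ are germs $x,y$ vanishing at $e$, with $xy=t\in\calO_{S,s}$, that define an \'etale map from a neighborhood of $e$ to the curve $\{xy=t\}$. Coordinates exist and are preserved by base change. The relative singular subscheme is $\{x=y=0\}$, which is locally isomorphic to $\{t=0\}\subseteq S$. So $t$ is independent of the coordinates up to a unit.

In the case of clutching, we regard a pair of curves as their disjoint union. We use the following two classical facts.
\begin{enumerate}[(A)]
\item (\cite[Theorem 3.4]{Knudsen}.) For a family $X\to S$ in $\calN$, the glued curve $Y=\kappa(X)$ comes with a section $q$ and a finite $S$-morphism $\nu\colon X\to Y$ taking $\star$ and $\bullet$ to $q$. The map $\nu$ identifies $X-(\star\cup\bullet)$ with $Y-q$. In each fiber $q$ is a node, with branches given by $\star$ and $\bullet$. These data are functorial and commute with base change.
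\item (\cite[\S1 and Theorem 5.2]{DM}, \cite[Theorem 2.7]{Knudsen}.) The stack $\calMbar_{g,n}$ is smooth. At any point, write the universal curve as $xy=t_e$ near each node $e$ of the fiber. Then the $t_e$ are part of a regular system of parameters, and they are equations for the branches of the boundary.
\end{enumerate}
Taking products, (B) holds for $\calN$ as well. Let $\calC\to\calMbar_{g,n}$ and $\calX\to\calN$ be the universal curves. Then $\calY=\kappa^\ast\calC$ is the curve glued from $\calX$.

\begin{theorem}\label{thm:stacks}
The map $\kappa\colon\calN\to\calMbar_{g,n}$ has a unique sub-logarithmic lift. For the new node $q$ it satisfies $\kappa^\flat[t_q]=\infty$.
\end{theorem}

\begin{proof}
Let $z$ be a point of $\calN$ and $e$ a node of $\calY_z$. Coordinates at $e$ on $\calC$ pull back to coordinates on $\calY$ with $xy=\kappa^\sharp t_e$.

If $e\neq q(z)$, these are coordinates on $\calX$ by (A). So $\kappa^\sharp t_e$ is an equation for a branch of $\partial\calN$ by (B).

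If $e=q(z)$, then $x$ vanishes at every nearby point of $q$, since these points are nodes. As $\calN$ is reduced, we get $q^\sharp x=0$, and hence $\kappa^\sharp t_e=q^\sharp(xy)=0$.

Now apply Lemma~\ref{lem:divisorial}\,(ii).
\end{proof}

\subsection{Pointed logarithmic curves}

\begin{definition}[{\cite[Definition 4.1]{HMU}}]\label{def:curve}
A \emph{pointed logarithmic curve} over $S\in\LSch$ is a family of marked prestable curves $\pi\colon X\to S$ with a pointed logarithmic structure $M_X$ and a map $\pi^\ast M_S\to M_X$ that locally has the following form:
\begin{enumerate}[(i)]
\item at a smooth unmarked point, $M_X=\pi^\ast M_S$;
\item at a marked point, $M_X=\pi^\ast M_S\langle v\rangle$, where $\varepsilon(v)$ is an equation of the marking;
\item at a node, $M_X=\pi^\ast M_S\langle\alpha,\beta\rangle/(\alpha+\beta=\delta)$, where $\varepsilon(\alpha),\varepsilon(\beta)$ are coordinates and the \emph{smoothing parameter} $\delta$ is a section of $M_S$, possibly $\infty$.
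\end{enumerate}
\end{definition}

The base change along a sub-logarithmic morphism $f\colon S'\to S$ is $X\times_SS'$, endowed with the sum of the pullbacks of $M_X$ and $M_{S'}$ amalgamated over that of $M_S$. It has the same local presentations, with $f^\flat\delta$ in place of $\delta$. This makes the stable pointed logarithmic curves of genus $g$ with $n$ markings into a category $\calMbar_{g,n}^{log}$ fibered in groupoids over $\LSch$.

\begin{example}[cf.\ \cite{FKato}]\label{ex:universal}
Let $\partial\calC$ be the union of the markings and the singular fibers. By (B), the stack $\calC$ is smooth and $\partial\calC$ has normal crossings. At a smooth point of a fiber, its branches are cut out by the $t_e$ and, if the point is marked, by an equation $w$ of the marking. At a node $e$ they are cut out by $x$, $y$, and the $t_{e'}$ with $e'\neq e$.

So Lemma~\ref{lem:divisorial}\,(i) shows that $M_\calC$ has the presentations of Definition~\ref{def:curve}, with
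\[
v=[w],\qquad \alpha=[x],\qquad \beta=[y],\qquad \delta=[t_e],
\]
for \emph{any} choice of $w$ and of coordinates $x,y$. Base change of this curve defines $\rho\colon\calMbar_{g,n}\to\calMbar_{g,n}^{log}$. The same discussion applies to $\calX\to\calN$.
\end{example}

\begin{theorem}\label{thm:curves}
There is a morphism $\kappa^{log}\colon\calN^{log}\to\calMbar_{g,n}^{log}$ that sends $X\to S$ to the glued curve $Y\to S$, with $M_Y=M_X$ on $Y-q$ and
\begin{equation}\label{eq:newnode}
M_Y=\pi^\ast M_S\langle\alpha,\beta\rangle/(\alpha+\beta=\infty)
\end{equation}
locally along $q$. There is a canonical isomorphism $\kappa^{log}\circ\rho\simeq\rho\circ\kappa$.
\end{theorem}

\begin{proof}
For any glued curve $Y$, let $Y^\circ$ be the complement of the markings and of the nodes other than $q$. The open sets $Y-q$ and $Y^\circ$ cover $Y$, and they meet in the smooth unmarked locus.

\emph{The universal case.} Make $\calY$ a pointed logarithmic curve by base change of $\calC$ along the morphism of Theorem~\ref{thm:stacks}. We describe $M_\calY$ on the two open sets.

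On $\calY-q$, the smoothing parameter of a node $e$ is $\kappa^\flat[t_e]=[\kappa^\sharp t_e]$. So, by Example~\ref{ex:universal}, the structures $M_\calY$ and $M_\calX$ have the same local presentations over $\pi^\ast M_\calN$. The resulting local isomorphisms agree on overlaps because $M_\calX\to\calO_\calX$ is injective. Thus
\begin{equation}\label{eq:old}
M_\calY=M_\calX\qquad\text{on }\calY-q.
\end{equation}

Along $q$, the structure $M_\calY$ has the form \eqref{eq:newnode}. On $\calY^\circ$, let $L\subseteq M_\calY$ be the subsheaf of monoids generated by $\calO^\ast$, by $\infty$, and, in such a chart, by $\alpha$ and $\beta$. Its stalks do not depend on the chart. On $q$ this follows from Lemma~\ref{lem:node}\,(iii). Off $q$, one of $\alpha,\beta$ is a unit and the other is $\infty$, so that $L=\calO^\ast\sqcup\{\infty\}$. By Lemma~\ref{lem:node}\,(i) and (ii), in each chart $L$ is the pointed logarithmic structure with generators $\alpha,\beta$ and the single relation $\alpha+\beta=\infty$. Thus
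\begin{equation}\label{eq:new}
M_\calY=\pi^\ast M_\calN\oplus L\qquad\text{on }\calY^\circ.
\end{equation}

\emph{The general case.} Let $X\to S$ be an object of $\calN^{log}$. Its underlying curve is a base change of $\calX$, so (A) provides a morphism of underlying stacks $h\colon Y^\circ\to\calY^\circ$. Define
\[
M_Y=M_X\quad\text{on }Y-q,\qquad\qquad M_Y=\pi^\ast M_S\oplus h^\ast L\quad\text{on }Y^\circ.
\]
On the intersection, $\pi^\ast M_S$ maps isomorphically to both, and we glue along this identification. The presentation of $L$ gives \eqref{eq:newnode}, so $Y\to S$ is a stable pointed logarithmic curve. Both pieces and their identification are functorial in $X$ and commute with base change. This defines $\kappa^{log}$.

Finally, suppose that $X=f^\ast\calX$ for a sub-logarithmic morphism $f\colon S\to\calN$. The base changes of \eqref{eq:old} and \eqref{eq:new} identify the logarithmic structure of $f^\ast\calY=(\kappa\circ f)^\ast\calC$ with $M_Y$ on the two open sets. Both identifications respect the maps from $\pi^\ast M_S$, so they agree on the intersection. They are natural in $f$, and so give $\kappa^{log}\circ\rho\simeq\rho\circ\kappa$.
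\end{proof}

\begin{remark}\label{rem:rho}
In \cite[Proposition 4.3]{HMU} the map $\rho$ is stated to be an equivalence. With the local models understood as above, this requires discarding some automorphisms. Indeed, take $S=\Spec k$ with $M_S=k^\ast\sqcup\{\infty\}$. In \eqref{eq:newnode} we may change $\alpha$ by the unit $1+y$ and fix $\beta$, since $(1+y)x=x$. This is the identity off the node, so it extends to an automorphism of $M_Y$ over the identity of $Y$. It is non-trivial by Lemma~\ref{lem:node}\,(ii). For this reason we have treated the source and the target of $\rho$ separately.
\end{remark}

\section{Clutching and gluing in tropical geometry}\label{sec:trop}

\subsection{Extended tropical curves}
Let $P$ be a pointed monoid whose only unit is $0$. Write $T_{g,n}(P)$ for the groupoid of stable vertex-weighted graphs of genus $g$ with $n$ marked legs and with edge lengths in $P-\{0\}$. A homomorphism $\phi\colon P\to Q$ of such monoids induces a functor $\phi_\ast\colon T_{g,n}(P)\to T_{g,n}(Q)$. It applies $\phi$ to the lengths, and then contracts each component of the subgraph of edges of length zero to a vertex, weighted by the genus of that component.

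There are two versions of the stack $\calMbar_{g,n}^{trop}$ (see \cite[Definitions 5.6 and 5.8]{HMU}). Both parametrize compatible systems of such graphs.
\begin{itemize}
\item Over the category $\RPCC$ of extended cone complexes \cite[Section 2]{ACP}, its value on an extended cone $\overline\sigma=\Hom(S_\sigma,\R_{\geq0}\sqcup\{\infty\})$ is $T_{g,n}(S_\sigma^\infty)$. Here $S_\sigma$ is the monoid of non-negative integral linear functions on $\sigma$, and $S_\sigma^\infty=S_\sigma\sqcup\{\infty\}$. On a face at infinity, each of these functions is either linear or identically $\infty$. So pullback of functions along $\overline\tau\to\overline\sigma$ is a pointed homomorphism $\phi\colon S_\sigma^\infty\to S_\tau^\infty$, and curves pull back by $\phi_\ast$. An object over a complex is a compatible system of objects over its extended cones.
\item Over $S\in\LSch$, an object consists of a curve $\Gamma_s\in T_{g,n}(\Mbar_{S,s})$ for each point $s$, together with compatible isomorphisms $\phi_\ast\Gamma_s\simeq\Gamma_{s'}$ for all specializations $s'\rightsquigarrow s$. Here $\phi\colon\Mbar_{S,s}\to\Mbar_{S,s'}$ is the generization map. Pullback along a sub-logarithmic morphism is again given by the functors $\phi_\ast$, for the induced maps $\phi$ on stalks of $\Mbar$.
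\end{itemize}

Let $X\to S$ be a stable pointed logarithmic curve. Its \emph{dual tropical curve} $\Gamma_{X,s}$ at $s$ is the weighted dual graph of $X_s$, in which a node with smoothing parameter $\delta$ has length $\overline\delta\in\Mbar_{S,s}$. By Lemma~\ref{lem:node}\,(ii) and (iii), the length $\overline\delta=\overline\alpha+\overline\beta$ does not depend on the presentation.

For a specialization $s'\rightsquigarrow s$, the dual graph of $X_{s'}$ arises from that of $X_s$ by contracting the edges whose nodes are smoothed. A node is smoothed exactly when $\varepsilon(\delta)$ is invertible at $s'$, that is, when $\overline\delta$ maps to $0$ in $\Mbar_{S,s'}$. The other nodes keep their presentations. So the $\Gamma_{X,s}$ form an object over $S$. Since base change replaces $\delta$ by $f^\flat\delta$, we obtain the tropicalization morphism $\trop\colon\calMbar_{g,n}^{log}\to\calMbar_{g,n}^{trop}$.

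\subsection{Clutching and gluing}
Let $\Gamma$ be an object of $T_{g-1,n+2}(P)$ or of $T_{g_1,n_1+1}(P)\times T_{g_2,n_2+1}(P)$. Define $\kappa^{trop}(\Gamma)$ by declaring the legs $\star$ and $\bullet$ to be the two halves of an edge of length $\infty$. The result is connected of genus $g$, and weights and valences are unchanged. So it lies in $T_{g,n}(P)$.

\begin{theorem}\label{thm:trop}
This construction defines a morphism $\kappa^{trop}\colon\calN^{trop}\to\calMbar_{g,n}^{trop}$, both over $\RPCC$ and over $\LSch$. Over $\LSch$ there is a canonical isomorphism
\[
\trop\circ\,\kappa^{log}\simeq\kappa^{trop}\circ\trop.
\]
\end{theorem}

\begin{proof}
A pointed homomorphism satisfies $\phi(\infty)=\infty\neq0$, so $\phi_\ast$ neither contracts the new edge nor changes its length. Contracting the other edges does not depend on whether $\star$ and $\bullet$ are joined. Hence $\phi_\ast\kappa^{trop}(\Gamma)$ and $\kappa^{trop}(\phi_\ast\Gamma)$ are the same weighted graph with the same lengths. It follows that $\kappa^{trop}$ takes compatible systems to compatible systems and commutes with pullback, over either base category.

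Now let $X\to S$ be an object of $\calN^{log}$ and put $Y=\kappa^{log}(X)$. By (A), the map $\nu$ identifies the normalizations of $X_s$ and $Y_s$. It thereby identifies the dual graph of $Y_s$ with that of $X_s$ with $\star$ and $\bullet$ joined. By Theorem~\ref{thm:curves}, the old edges keep their lengths and the new edge has length $\infty$. Thus
\[
\Gamma_{Y,s}\simeq\kappa^{trop}(\Gamma_{X,s}).
\]
These isomorphisms are all induced by the one $S$-morphism $\nu$, so they respect the specialization of components, markings, and branches of nodes. Since $\nu$ is functorial and commutes with base change, they define an isomorphism of functors.
\end{proof}

Theorems~\ref{thm:stacks}, \ref{thm:curves}, and~\ref{thm:trop} together prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:artin}
A morphism of extended cone stacks is simply a morphism of the underlying stacks over $\RPCC$, so Theorem~\ref{thm:trop} provides the maps of \cite[Theorem 5.11]{HMU}. We neither use nor reprove the separate representability statements \cite[Propositions 5.7 and 5.9]{HMU}.

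It matters that $\calMbar_{g,n}^{trop}$ is the stack of families of tropical curves, as it is defined in \cite{HMU}. One cannot substitute the Artin fan of \cite{CCUW} with its pointified logarithmic structure. To see this, take $\kappa\colon\calMbar_{1,1}\times\calMbar_{0,3}\to\calMbar_{1,2}$ in characteristic different from $2$. The line bundle $\calO(\partial\calMbar_{1,2})$ is pulled back from the Artin fan, while $\calM_{1,1}\times\calM_{0,3}$ maps to the open point $\Spec k$ of its own Artin fan. A commutative square would therefore trivialize $\kappa^\ast\calO(\partial\calMbar_{1,2})$ over $\calM_{1,1}\times\calM_{0,3}$. But there this bundle is the tensor product of the tangent lines at $\star$ and $\bullet$, on which the elliptic involution acts by $-1$.
\end{remark}

\end{document}
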